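\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem*{Theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\title{Infinite class field towers of prime power discriminant by genus theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hajir, Maire and Ramakrishna: for each prime $p$, some solvable number field unramified outside $\{p,\infty\}$ has an infinite Hilbert $p$-class field tower. The field we obtain is an abelian extension of a cyclotomic field.
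\end{abstract}

\maketitle

The root discriminant $|\mathrm{disc}\,L|^{1/[L:\Q]}$ of a number field $L$ is shared by all its finite unramified extensions. An infinite class field tower, such as those found by Golod and Shafarevich \cite{GS}, therefore supplies infinitely many fields with the same root discriminant and the same ramified primes. One may ask for such a tower in which just one prime number $p$, given in advance, ramifies over $\Q$. Examples for certain $p$ are due to Schmithals \cite{Schmithals} and Schoof \cite{Schoof}, and an argument for $p=2,3,5$ was proposed by Hoelscher \cite{Hoelscher}. Hajir, Maire and Ramakrishna \cite{HMR} settled the question for all $p$, with a solvable base field. This note gives a simpler proof of their theorem, which also shows that derived length two is enough.

\begin{Theorem}
Let $p$ be any prime number. There is a finite Galois extension $L/\Q$, unramified outside $\{p,\infty\}$, whose Galois group is metabelian (hence solvable) and whose Hilbert $p$-class field tower is infinite. In particular, there is an infinite increasing chain of number fields whose discriminants are powers of $p$ up to sign and whose root discriminants are bounded.
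\end{Theorem}

The proof in \cite{HMR} starts from the Koch--Shafarevich presentation of the Galois group of a maximal pro-$p$ extension unramified outside $p$. Using the method of \cite{Cutting}, it cuts this group by local commutators and then by high powers of local generators, keeps the quotient infinite by means of the Golod--Shafarevich theorem with depths, and finally absorbs the remaining ramification in a finite layer. Here those steps are replaced by a dimension count in abelian class field theory. We define $L$ directly and check that it satisfies the classical Golod--Shafarevich criterion on the rank of the class group.

The idea is as follows. If $K=\Q(\zeta_{p^s})$ has degree $n$, its local units at $p$ have $p$-rank $n+1$, while its global units have $p$-rank $n/2$. So $K$ has an abelian extension $L$ whose inertia group has $p$-rank greater than $n/2$. Over the Hilbert class field $H$ of $K$, of relative degree $h$, this inertia group occurs at $h$ different primes, and the units of $H$ have $p$-rank only $hn/2$. Genus theory turns the surplus, which is at least $h$, into ideal classes of $L$.

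The field $H$ is the one used in \cite{Hoelscher} and \cite{HMR}, and the device of multiplying ramified primes by splitting them in a Hilbert class field is already in \cite{Schmithals, Schoof}. The genus estimate, which we prove in full, is of a standard kind: see Furuta \cite{Furuta}, \cite[Proposition 3.1]{Schoof}, and Liu and Xing \cite[Proposition 2.4]{LX}. What we add is the choice of $L$, and the observation that $h$ grows fast enough to make up for the large degree of $L/H$.

\section{The facts we use}

Fix a prime $p$. For an abelian group $A$, put $d_pA=\dim_{\Fp}A/A^p$. When $A$ is finite, this rank cannot increase on passing to a subgroup or a quotient. For a number field $F$, write $E_F$ for its unit group, $\Cl_F$ for its class group, $F^1$ for its Hilbert class field, and $U_v$ for the unit group of the completion $F_v$.

If $F$ is totally imaginary and contains $\mu_p$, Dirichlet's unit theorem gives
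\begin{equation}\label{eq:units}
d_pE_F=[F:\Q]/2 .
\end{equation}

\subsection{On abelian extensions ramified at $p$}

Let $F$ be totally imaginary, and let $N=(N_v)_{v\mid p}$ be a family of open subgroups $N_v\subset U_v$. Define $F_N$ to be the maximal abelian extension of $F$ which is unramified outside $p$ and in which, for each $v\mid p$, every element of $N_v$ is a local norm. Class field theory describes it as follows.

\begin{prop}\label{prop:cft}
The extension $F_N/F$ is finite and contains $F^1$. There is an exact sequence
$$E_F\longrightarrow \prod_{v\mid p}U_v/N_v\longrightarrow \Gal(F_N/F^1)\longrightarrow 1,$$
and the image of the factor $U_v/N_v$ is the inertia group of $v$ in $F_N/F$.
\end{prop}

\begin{proof}
Let $\mathcal U=\prod_vU_v$ be the group of unit id\`eles, with $U_v=\mathbb C^\times$ at infinite places. Let $\mathcal N\subset\mathcal U$ be obtained by replacing $U_v$ with $N_v$ for each $v\mid p$. By the reciprocity and existence theorems \cite[\S\S 5--6]{Tate}, $F^1$ and $F_N$ are the class fields of $F^\times\mathcal U$ and $F^\times\mathcal N$, and $U_v$ maps onto the inertia group of $v$. Since $F^\times\cap\mathcal U=E_F$, we get $\Gal(F_N/F^1)\simeq F^\times\mathcal U/F^\times\mathcal N\simeq\mathcal U/E_F\mathcal N$.
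\end{proof}

\subsection{The Golod--Shafarevich criterion}

We use it in its textbook form.

\begin{Theorem}[Golod--Shafarevich; see Roquette \cite{Roquette}]
A number field $F$ satisfying $d_p\Cl_F\geq 2+2\sqrt{d_pE_F+1}$ has an infinite Hilbert $p$-class field tower.
\end{Theorem}

Together with \eqref{eq:units}, this yields:

\begin{coro}\label{coro:GS}
Let $F$ be totally imaginary with $\mu_p\subset F$. If $d_p\Cl_F\geq 2+2\sqrt{[F:\Q]}$, then the Hilbert $p$-class field tower of $F$ is infinite.
\end{coro}

\subsection{On cyclotomic class numbers}

\begin{prop}\label{prop:h}
Let $n$ and $h$ be the degree and the class number of $\Q(\zeta_{p^s})$. Then $h^{1/n}\to\infty$ as $s\to\infty$.
\end{prop}

\begin{proof}
The relative class number $h_m^-$ of $\Q(\zeta_m)$ divides the class number, and it satisfies $\log h_m^-\sim\frac14\varphi(m)\log m$ as $m\to\infty$ by \cite[Theorem 4.20]{Washington}. Take $m=p^s$.
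\end{proof}

\section{Proof}

Let $K=\Q(\zeta_{p^s})$ with $p^s>2$, let $n$ be its degree and $h$ its class number, and put $H=K^1$. All the extensions of $K$ considered below are totally imaginary and contain $\mu_p$.

The only prime of $K$ above $p$ is $\p=(1-\zeta_{p^s})$. The unit group $U$ of $K_\p$ is the product of $\Z_p^n$ and a finite cyclic group of order divisible by $p$. Hence $U^p$ is open and $d_pU=n+1$. Put
$$N=E_K\,U^p\subset U\qquad\text{and}\qquad L=K_N .$$
Since $d_pE_K=n/2$ by \eqref{eq:units}, we have
\begin{equation}\label{eq:t}
U/N\simeq\Fp^{\,t}\qquad\text{with}\qquad \frac n2+1\leq t\leq n+1 .
\end{equation}

\begin{prop}\label{prop:main}
The extension $L/\Q$ is Galois, metabelian and unramified outside $\{p,\infty\}$. Moreover,
$$[L:\Q]=hnp^{t}\qquad\text{and}\qquad d_p\Cl_L\geq h-t .$$
\end{prop}

\begin{proof}
The group $\Gal(K/\Q)$ fixes $\p$ and preserves $N$, so $L/\Q$ is Galois. Both $L/K$ and $K/\Q$ are abelian and unramified outside $\{p,\infty\}$, which gives the first assertion. As $E_K\subset N$, Proposition \ref{prop:cft} shows that $\Gal(L/H)\simeq U/N$ and that this group is the inertia group of $\p$ in $L/K$. Thus $L/H$ has degree $p^t$ and is totally ramified at every prime above $p$. In particular $[L:\Q]=hnp^t$.

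\smallskip

Now we repeat the construction over $H$. Being principal, $\p$ splits completely in $H$. So $H$ has $h$ primes $v$ above $p$, and each has $H_v=K_\p$ and $U_v=U$. Take $N_v=N$ for all of them, and put $M=H_N$.

The extension $L/H$ is abelian and unramified outside $p$. For a prime $w$ of $L$ above $v$, the local extension $L_w/H_v$ is just $L_w/K_\p$, so the elements of $N$ are norms in it. Hence $L\subset M$. By Proposition \ref{prop:cft}, the ramification index of each $v\mid p$ in $M/H$ is at most $|U/N|=p^t$, and it is already $p^t$ in $L/H$. No other place ramifies in $M/H$. Therefore the abelian extension $M/L$ is everywhere unramified, and $\Gal(M/L)$ is a quotient of $\Cl_L$.

\smallskip

By Proposition \ref{prop:cft} again, $\Gal(M/H)$ contains the $\Fp$-vector space
$$V=\Gal(M/H^1)\simeq\operatorname{coker}\bigl(E_H\to(U/N)^h\bigr).$$
From \eqref{eq:units} and \eqref{eq:t} we get
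$$\dim V\geq ht-\frac{hn}{2}\geq h .$$
Since $\Gal(M/L)$ has index $p^t$ in $\Gal(M/H)$, it meets $V$ in a subspace of dimension at least $h-t$. Hence $d_p\Cl_L\geq d_p\Gal(M/L)\geq h-t$.
\end{proof}

\begin{proof}[Proof of the main theorem]
The quantity $(16np^{n+1})^{1/n}$ stays bounded as $s\to\infty$. So by Proposition \ref{prop:h}, every sufficiently large $s$ satisfies
\begin{equation}\label{eq:large}
h\geq 16\,n\,p^{n+1}.
\end{equation}
Fix such an $s$. Then $h/2\geq n+3$. As $t\leq n+1$, Proposition \ref{prop:main} gives $[L:\Q]\leq h^2/16$ and
$$d_p\Cl_L\ \geq\ h-n-1\ \geq\ 2+\frac h2\ \geq\ 2+2\sqrt{[L:\Q]} .$$
By Corollary \ref{coro:GS}, the Hilbert $p$-class field tower of $L$ is infinite. Its layers are unramified over $L$, so they have the same root discriminant as $L$, and $p$ is the only prime dividing their discriminants.
\end{proof}

\begin{rema}
One cannot replace ``metabelian'' by ``abelian'' in the theorem. Suppose that $p=2$ or that $p$ is regular. An abelian number field $F$ unramified outside $\{p,\infty\}$ lies in some $\Q(\zeta_{p^s})$, whose class number is prime to $p$ by \cite[Theorem 10.4]{Washington}. Since $\Q(\zeta_{p^s})/F$ is totally ramified at $p$, the class number of $F$ is also prime to $p$, and its $p$-class field tower is trivial.
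\end{rema}

\begin{rema}
The closest earlier construction is that of \cite{Hoelscher}, where the classical criterion is applied to a cyclic extension of degree $p$ of a subfield of $H$. It relies on an extension ramified at a single prime above $p$, and the closing remark of \cite{HMR} points out that the existence of this extension was not established. The count above would be of no help for a cyclic extension of $H$, since it would set $h$ inertia generators against $hn/2$ units. Taking inertia groups of rank $t>n/2$ removes this obstacle.

The cost is the factor $p^t$ in $[L:\Q]$, and hence condition \eqref{eq:large}. The method of \cite{HMR} needs only $h\geq 8$, so it can start from a smaller cyclotomic field. Since $s$ may be chosen freely, this makes no difference to the theorem.
\end{rema}

\end{document}
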